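\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title[Hyperbolic Hubbard-Stratonovich for arbitrary sources]
{The hyperbolic Hubbard-Stratonovich transformation for arbitrary sources and weights}
\author{Claude}
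\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperbolic Hubbard-Stratonovich transformation expresses $\e^{-\Tr A^2}$ as a sign-alternating integral over the Pruisken-Sch\"afer domain. It is known for sources $A$ in a positive cone, for the Gaussian weight, and for one special cutoff. For $\OO_{p,q}$-symmetry we evaluate the integral for arbitrary sources and invariant weights. We show that carrying an invariant function from the real symmetric matrices to the signed domain commutes with the Fourier transform, up to the factor $(-\ii)^{pq}$. It follows that an alternating sum of orbital integrals over $\OO_{p,q}$ equals one orbital integral over $\OO_{p+q}$. For general non-compact symmetry we prove the Fourier identity for all sources in the Pruisken-Sch\"afer domain. It holds on the whole space if and only if all non-compact roots have multiplicity one.
\end{abstract}
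\maketitle

\section{Introduction}\label{sect:intro}

Non-linear sigma models with non-compact symmetry entered the theory of disordered electrons through the work of Wegner \cite{weg}, Sch\"afer and Wegner \cite{sw}, and Pruisken and Sch\"afer \cite{ps}. In their derivation a quartic interaction is decoupled by an identity of the form
\begin{equation}\label{eq:hs}
 \int_D \e^{-\Tr R^2-2\ii\Tr AR}\,dR=\mathrm{const}\cdot\e^{-\Tr A^2}.
\end{equation}
For spinless systems with time-reversal invariance, $A$ and $R$ belong to
\[
 \Q=\{R\in\R^{n\times n}: R=sR^{\mathrm t}s\},\qquad
 s=\mathrm{diag}(\mathrm{Id}_p,-\mathrm{Id}_q),\qquad n=p+q,
\]
where $p,q\ge1$. The group $\OO_{p,q}$ acts on $\Q$ by conjugation. The form $\Tr R^2$ is indefinite, so one cannot integrate over all of $\Q$. The proposal of \cite{ps} is to integrate over the $\OO_{p,q}$-diagonalizable matrices only.

Fyodorov \cite{fyo} justified this for $\mathrm U_{p,q}$ and $\OO_{1,1}$. Wei and Fyodorov \cite{wf} conjectured that in the orthogonal case the components of the domain must be counted with alternating signs, and Fyodorov, Wei and Zirnbauer \cite{fwz} proved that these signs give \eqref{eq:hs}. M\"uller-Hill and Zirnbauer \cite{mhz} extended the theorem to general non-compact symmetry groups. The theorems of \cite{fwz,mhz} share three restrictions: the source satisfies $As>0$, the weight is Gaussian, and the integral is regularized by the particular cutoff
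\begin{equation}\label{eq:oldcut}
 \chi_\varepsilon(R)=\e^{-\frac\varepsilon2\Tr(sR-Rs)^2}.
\end{equation}
Here we remove all three.

\subsection{Statement of result}\label{sect:result}

The Pruisken-Sch\"afer domain $D\subset\Q$ consists of the matrices $R=g\lambda g^{-1}$, where $g\in\OO_{p,q}$ and $\lambda$ is real and diagonal with $\lambda_i\ne\lambda_j$ for $i\le p<j$. Mark $\lambda_1,\dots,\lambda_p$ by $\bullet$ and the other eigenvalues by $\circ$. Reading the marks in decreasing order of the eigenvalues gives a word $\sigma$. This divides $D$ into $\binom np$ open sets $D_\sigma$, with signs
\[
 \sgn(\sigma)=\prod\nolimits_{i\le p<j}\sgn(\lambda_i-\lambda_j).
\]
Put $w=\sgn(\sigma)$ on $D_\sigma$ and $w=0$ outside $D$. If $f$ is an $\OO_n$-invariant function on the real symmetric $n\times n$ matrices, define $f^\sharp$ on $\Q$ by
\[
 f^\sharp(R)=w(R)f(\lambda)\quad\text{for }R=g\lambda g^{-1}\in D,
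 \qquad f^\sharp=0\quad\text{outside }D .
\]
Both matrix spaces have dimension $\nu=n(n+1)/2$. On each of them let $dR$ be the Euclidean volume for the norm $|R|^2=\Tr R^\dagger R$, and define the Fourier transform by
\begin{equation}\label{eq:FT}
 \widehat T(A)=\pi^{-\nu/2}\int T(R)\,\e^{-2\ii\Tr AR}\,dR .
\end{equation}
For bounded $f$ the function $f^\sharp$ is bounded. Its transform therefore exists as a tempered distribution, and no cutoff is needed.

\begin{thm}\label{thm:1}
For every $\OO_n$-invariant Schwartz function $f$ on the real symmetric matrices,
\begin{equation}\label{eq:main}
 \widehat{f^\sharp}=(-\ii)^{pq}\,(\widehat f\,)^\sharp
\end{equation}
as tempered distributions on all of $\Q$. In particular, $w(R)\,\e^{-\Tr R^2}$ is an eigenfunction of the Fourier transform with eigenvalue $(-\ii)^{pq}$.
\end{thm}

For pointwise statements, call a cutoff \emph{admissible} if it is \eqref{eq:oldcut}, or if $\chi_\varepsilon(R)=\chi(\varepsilon R)$ for a Schwartz function $\chi$ with $\chi(0)=1$. As in \cite{fwz}, write $|dR|=\prod_{i\le j}dR_{ij}$.

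\begin{cor}\label{cor:1}
Let $C_{p,q}=\ii^{pq}\,2^{n(n-1)/4}\,\pi^{-n(n+1)/4}$. For every admissible cutoff and every $A\in\Q$, the limit
\[
 C_{p,q}\lim_{\varepsilon\to0+}\sum_\sigma\sgn(\sigma)\int_{D_\sigma}
 \e^{-\Tr R^2-2\ii\Tr AR}\chi_\varepsilon(R)\,|dR|
 =\bar w(A)\,\e^{-\Tr A^2}
\]
exists. Here $\bar w(A)=\sgn(\tau)$ if $A\in D_\tau$, and $\bar w(A)=0$ if $A$ has a non-real eigenvalue. On the remaining set of measure zero, $\bar w$ is the average \eqref{eq:wbar}.
\end{cor}

\begin{rem}
The cone $As>0$ lies in the single component $D_{\bullet\cdots\bullet\circ\cdots\circ}$, where Cor.~\ref{cor:1} gives the formula of \cite{fwz}. Our constant agrees with the value $C_{1,1}=\ii\,2^{1/2}\pi^{-3/2}$ found there.
\end{rem}

The integration over eigenvalues can be dispensed with: the transformation holds one spectrum at a time. Let $\lambda$ be diagonal with $\lambda_1>\dots>\lambda_n$, and let $\lambda^\sigma$ be a rearrangement of its entries that lies in $D_\sigma$. Normalize the Haar measures of $\OO_{p,q}$ and $\OO_n$ by the norm $|\cdot|$ on their Lie algebras.

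\begin{cor}\label{cor:2}
Let $A\in D$, and let $\Lambda$ be the diagonal matrix of its eigenvalues. For every admissible cutoff,
\begin{multline*}
 \lim_{\varepsilon\to0+}\sum_\sigma\sgn(\sigma)\int_{\OO_{p,q}}
 \e^{-2\ii\Tr Ag\lambda^\sigma g^{-1}}\chi_\varepsilon(g\lambda^\sigma g^{-1})\,dg\\
 =(-\ii)^{pq}\,w(A)\int_{\OO_n}\e^{-2\ii\Tr \Lambda k\lambda k^{-1}}\,dk .
\end{multline*}
If instead $A$ has a non-real eigenvalue, the limit is zero.
\end{cor}

For $p=q=1$ this is the Mehler-Sonine formula $\int_\R\sin(x\cosh u)\,du=\pi J_0(x)$, $x>0$. The uniqueness of the signs, asserted in \cite{fwz}, also holds in a strong form.

\begin{cor}\label{cor:3}
Let $c_\sigma\in\C$. If the Fourier transform of $\sum_\sigma c_\sigma 1_{D_\sigma}\e^{-\Tr R^2}$ is a multiple of $\e^{-\Tr A^2}$ on some non-empty open subset of $D$, then $c_\sigma$ is proportional to $\sgn(\sigma)$.
\end{cor}

Our method applies to all the symmetry classes of \cite{mhz}, which we recall in Sect.~\ref{sect:background}. Each has a symmetry group $G$ acting on a space $\Q$, a domain $D$ with sign function $w$, and a Euclidean space $\E$ that replaces the symmetric matrices. Let $m$ be the dimension of the symmetric space $G/K$.

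\begin{thm}\label{thm:2}
In the setting of Sect.~\ref{sect:background} the following hold.
\begin{enumerate}
\item[(a)] For every invariant Schwartz function $f$ on $\E$, one has $\widehat{f^\sharp}=(-\ii)^m(\widehat f\,)^\sharp$ on $D$. For every $A\in D$ and every admissible cutoff,
\[
 \lim_{\varepsilon\to0+}\int_D w(R)\,\e^{-\Tr R^2-2\ii\Tr AR}\chi_\varepsilon(R)\,dR
 =(-\ii)^m\pi^{\nu/2}\,w(A)\,\e^{-\Tr A^2}.
\]
Every $A\in\Q$ with $As>0$ lies in $D$ and has $w(A)=1$.
\item[(b)] If all non-compact roots have multiplicity one, then $\widehat{f^\sharp}=(-\ii)^m(\widehat f\,)^\sharp$ on all of $\Q$. Otherwise this fails already for the Gaussian.
\end{enumerate}
\end{thm}

\begin{rem}
The multiplicities are $1$, $2$ and $4$ for orthogonal, unitary and symplectic symmetry. Among these three classes, therefore, \eqref{eq:main} holds on the whole space only in the orthogonal one. When it fails, we do not determine the transform everywhere outside $D$.

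For $\mathrm U_{p,q}$, part (a) is essentially contained in Rossmann's formula for the Fourier transform of elliptic orbits \cite{ros}. For arguments in an invariant cone, relatives of Cor.~\ref{cor:2} occur in the theory of spherical and Bessel functions of causal symmetric spaces; see \cite{fho,bo}. Kazhdan and Polishchuk \cite{kp} found a compatibility of the Fourier transform with signed sums of orbits over $p$-adic fields, for representations with connected generic stabilizer.

Several ideas in the proof come from elsewhere. Deforming the domain into a Euclidean one is the strategy of \cite{mhz}, although our deformation is different. The integrand of Sect.~\ref{sect:deform} is a Thom form of the kind constructed by Kudla and Millson \cite{km} and by Mathai and Quillen \cite{mq}. Mihatsch, Sankaran and Yang \cite{msy} evaluate orbital integrals of such a form as intersection numbers, in the Jacquet-Rallis setting. Lemma~\ref{lem:stable} is a convexity argument in the manner of Kempf and Ness \cite{kn}. The function $\delta$ of Sect.~\ref{sect:singular} is, up to normalization, the difference of the $\rho$-functions of Benoist and Kobayashi \cite{bk}; its strict positivity is studied in \cite{mo,mae}. We prove directly what we need from these sources.
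\end{rem}

Sect.~\ref{sect:background} describes the general setting, and Sect.~\ref{sect:basics} contains three preparatory lemmas. Sect.~\ref{sect:1,1} shows the mechanism for $p=q=1$. Thm.~\ref{thm:1} and Thm.~\ref{thm:2}(a) are proved in Sect.~\ref{sect:general}, the corollaries in Sect.~\ref{sect:cor}, and Thm.~\ref{thm:2}(b) in Sect.~\ref{sect:mult}.

\section{Background}\label{sect:background}

Let $s$ be a Hermitian matrix with $s^2=1$. Let $\fl$ be a real Lie algebra of complex matrices that contains $s$ and is closed under $X\mapsto X^\dagger$. Since $(\ad s)^2X=2X-2sXs$, it is also closed under $X\mapsto sXs$. Hence it is the sum of four subspaces:
\[
\begin{array}{l|cc}
 &\text{commuting with }s&\text{anticommuting with }s\\ \hline
 \text{Hermitian}&\Q_+&\fp\\
 \text{anti-Hermitian}&\fk&\Q_-
\end{array}
\]
Put $\fg=\fk\oplus\fp$ and $\Q=\Q_+\oplus\Q_-$. Then $\fg$ is a Lie algebra, $[\fg,\Q]\subset\Q$ and $[\Q,\Q]\subset\fg$. Every pair $(\fg,\Q)$ of \cite{mhz} arises in this way. We write $\nu=\dim\Q$ and $m=\dim\fp$, and assume $m>0$. For $R=R_++R_-\in\Q$,
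\begin{equation}\label{eq:norms}
 |R|^2=|R_+|^2+|R_-|^2,\qquad \Tr R^2=|R_+|^2-|R_-|^2 .
\end{equation}

Let $G$ and $K$ be the connected groups with Lie algebras $\fg$ and $\fk$. As in \cite{mhz}, we take $K$ to be closed. We use standard structure theory \cite{kna}. The map $Y\mapsto\e^YK$ is a diffeomorphism $\fp\to G/K$, and the invariant measure of $G/K$ is
\[
 j(Y)\,dY,\qquad j(Y)=\det\nolimits_\fp\frac{\sinh\ad Y}{\ad Y}.
\]
For $Y\in\fp$, the operator $\ad Y$ is symmetric with respect to $|\cdot|$. Its spectra on $\fg$ and on $\Q$ are symmetric about zero, since $sYs=-Y$.

Multiplication by $s$ is an isometry between $\fp$ and $\Q_-$. For $Z\in\Q_+$ define
\[
 L_Z:\fp\to\fp,\quad L_ZY=s[Z,Y],\qquad J(Z)=\det L_Z .
\]
The polynomial $J$ is $K$-invariant and homogeneous of degree $m$, and $J(s)=2^m$. Let $\fh\subset\Q_+$ be maximal abelian; it contains $s$. A root $\alpha$ of $\fh$ in $\fl$ has $\alpha(s)\in\{0,\pm2\}$, and is called \emph{non-compact} if $\alpha(s)\neq0$. Its multiplicity $m_\alpha$ is the real dimension of the root space $\fl_\alpha$. If $\alpha(s)=2$, $E\in\fl_\alpha$ and $Z\in\fh$, then $L_Z(E+E^\dagger)=\alpha(Z)(E+E^\dagger)$. Thus
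\begin{equation}\label{eq:Jroots}
 J|_\fh=\prod\nolimits_{\alpha(s)=2}\alpha^{m_\alpha}.
\end{equation}

The domain $D$ is the image of $\fp\times\{J\ne0\}$ under
\[
 \Phi:\fp\times\Q_+\to\Q,\qquad\Phi(Y,Z)=\e^YZ\e^{-Y}.
\]
Let $\E=\Q_+\oplus\ii\Q_-$. A function on $\E$ is called \emph{invariant} if it is invariant under conjugation by $\exp(\fk\oplus\ii\fp)$. For such $f$ we set
\[
 f^\sharp(\Phi(Y,Z))=\sgn J(Z)\,f(Z)\quad\text{on }D,\qquad f^\sharp=0\quad\text{outside }D,
\]
and $w=1^\sharp$. These functions are well defined by Lemma~\ref{lem:param}, and they are $G$-invariant. The Fourier transform on $\Q$ and on $\E$ is given by \eqref{eq:FT}.

The orthogonal case is $\fl=\mathfrak{gl}_n(\R)$. There $m=pq$ and $J(\lambda)=\prod_{i\le p<j}(\lambda_i-\lambda_j)$. Conjugation by $\e^{\ii\pi s/4}$ maps the real symmetric matrices isometrically onto $\E$, fixes $\Q_+$, and maps $\mathfrak{so}_n$ onto $\fk\oplus\ii\fp$. So the present definitions agree with those of Sect.~\ref{sect:result}.

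\section{Basics from geometry and calculus}\label{sect:basics}

For $A\in\Q$ and $Y\in\fp$ we write throughout
\[
 \e^{-Y}A\e^{Y}=a(Y)+b(Y),\qquad a(Y)\in\Q_+,\quad b(Y)\in\Q_- .
\]
By \eqref{eq:norms},
\begin{equation}\label{eq:ab}
 2|a|^2=|\e^{-Y}A\e^Y|^2+\Tr A^2,\qquad 2|b|^2=|\e^{-Y}A\e^Y|^2-\Tr A^2 .
\end{equation}
If $A\in\Q_+$, then $b(Y)=-\sinh(\ad Y)A$, and the spectral theorem gives
\begin{equation}\label{eq:sinh}
 |b(Y)|\ge|[Y,A]|=|L_AY| .
\end{equation}

\begin{lem}\label{lem:param}
With suitable orientations, $\Phi^*dR=J(Z)j(Y)\,dY\wedge dZ$. The restriction of $\Phi$ to $\fp\times\{J\ne0\}$ is a diffeomorphism onto the open set $D$. If $As>0$, then $A\in D$ and $w(A)=1$.
\end{lem}

The almost everywhere injectivity and regularity of $\Phi$ were left as a hypothesis in \cite[Cor.~2.2]{mhz}.

\begin{proof}
Let $g=\e^Y$. Decompose $g^{-1}dg=\kappa+\omega$ along $\fk\oplus\fp$, so that $\omega=(\sinh\ad Y/\ad Y)\,dY$. Then
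\[
 g^{-1}(d\Phi)g=(dZ+[\kappa,Z])-sL_Z\omega ,
\]
where the two terms lie in $\Q_+$ and $\Q_-$. Conjugation by $g$ preserves $dR$, so the Jacobian is as claimed.

Suppose that $\Phi(Y_1,Z_1)=\Phi(Y_2,Z_2)$ with $J(Z_1)\ne0$. Write $\e^{-Y_1}\e^{Y_2}=\e^Yk$ with $k\in K$. Then $\e^{-Y}Z_1\e^Y=kZ_2k^{-1}\in\Q_+$, so $Y=0$ by \eqref{eq:sinh}. Uniqueness of the polar decomposition gives $Y_1=Y_2$, and hence $Z_1=Z_2$.

Now let $As>0$, or equivalently $sA>0$; this condition is $G$-invariant. The function $\Tr(sg^{-1}Ag)$ on $G/K$ equals $\Tr(\e^{2Y}sA)$ at $g=\e^Y$, so it tends to infinity with $|Y|$. After conjugating $A$, we may assume that it is minimal at $Y=0$. Then $\Tr(YsA)=0$ for all $Y\in\fp$, which means $A\in\Q_+$. The operator $L_AY=(sA)Y+Y(sA)$ is positive definite, so $J(A)>0$.
\end{proof}

Call $A\in\Q$ \emph{stable} if $|g^{-1}Ag|\to\infty$ as $gK\to\infty$ in $G/K$. The stable elements form a $G$-invariant set $\Q^{\rm st}$.

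\begin{lem}\label{lem:stable}
The set $\Q^{\rm st}$ is open and contains $D$. For $A$ in a compact subset of $\Q^{\rm st}$ there is $c>0$ with
\begin{equation}\label{eq:growth}
 |\e^{-Y}A\e^Y|\ge c\,\e^{c|Y|}\qquad(Y\in\fp).
\end{equation}
If $A\in\Q^{\rm st}\setminus D$, then $\inf_Y|b(Y)|>0$.
\end{lem}

\begin{proof}
Let $A$ be stable, so that $A\neq0$. Choose $r$ with $|\e^{-Y}A\e^Y|>2|A|$ for $|Y|=r$. This inequality persists when $A$ is varied slightly. The function $t\mapsto|\e^{-tY}A\e^{tY}|^2$ is a positive combination of exponentials, hence log-convex. Therefore $|\e^{-Y}A\e^Y|\ge2^{|Y|/r}|A|$ for $|Y|\ge r$. This proves openness and \eqref{eq:growth}.

By \eqref{eq:sinh}, an element $Z\in\Q_+$ with $J(Z)\ne0$ is stable. If $J(Z)=0$, then $Z$ commutes with some non-zero $Y\in\fp$ and is not stable. Hence $D\subset\Q^{\rm st}$, and for stable $A\notin D$ the function $b$ has no zero. By \eqref{eq:ab} it tends to infinity, so its infimum is positive.
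\end{proof}

A Schwartz function $\chi$ on $\Q$ with $\chi(0)=1$ can be written as $\chi(R)=\int\rho(B)\e^{-2\ii\Tr BR}dB$, where $\rho$ is a Schwartz function of integral one. With $\rho_{A,\varepsilon}(B)=\varepsilon^{-\nu}\rho((B-A)/\varepsilon)$, every tempered distribution $T$ satisfies
\begin{equation}\label{eq:cut}
 \pi^{-\nu/2}\big\langle T,\e^{-2\ii\Tr AR}\chi(\varepsilon R)\big\rangle
 =\langle\widehat T,\rho_{A,\varepsilon}\rangle .
\end{equation}

\begin{lem}\label{lem:cut}
Let $T_\varepsilon$ be a bounded family of tempered distributions. Suppose that near $A$ the $\widehat T_\varepsilon$ are continuous functions that converge uniformly to $h$. Then $\langle\widehat T_\varepsilon,\rho_{A,\varepsilon}\rangle\to h(A)$.
\end{lem}

\begin{proof}
Let $\zeta$ be a smooth function of small support that equals one near $A$. Then $(1-\zeta)\rho_{A,\varepsilon}\to0$ in the Schwartz topology, while $\zeta\rho_{A,\varepsilon}$ is an approximate identity at $A$.
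\end{proof}

The cutoff \eqref{eq:oldcut} is not a Schwartz function, but by \eqref{eq:norms} it factors as
\begin{equation}\label{eq:factor}
 \chi_\varepsilon(R)=\e^{-2\varepsilon|R_-|^2}=\e^{\varepsilon\Tr R^2}\,\e^{-|\sqrt\varepsilon R|^2}.
\end{equation}
We shall absorb the first factor on the right into $T_\varepsilon$ and treat the second by \eqref{eq:cut}.

\section{The case of $\OO_{1,1}$-symmetry}\label{sect:1,1}

This section serves only as a guide. The trace of $R$ contributes an ordinary Gaussian integral, so we omit it. The traceless matrices form a Lorentzian plane, in which $A=(a_0,b_0)$ has $\Tr A^2=a_0^2-b_0^2$. The domain is parametrized by $R=(z\cosh\theta,-z\sinh\theta)$, and $w\,dR=z\,dz\,d\theta$. Put
\[
 a(\theta)=a_0\cosh\theta+b_0\sinh\theta,\qquad b(\theta)=a_0\sinh\theta+b_0\cosh\theta .
\]
Then $\Tr AR=za$, $a^2=\Tr A^2+b^2$ and $db=a\,d\theta$. Integrating over $z$ first, we obtain
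\[
 \frac1\pi\int d\theta\int z\,\e^{-z^2-2\ii za}\,dz
 =-\ii\,\e^{-\Tr A^2}\,\frac1{\sqrt\pi}\int_{\theta\in\R}\e^{-b^2}db .
\]
For $|a_0|\ne|b_0|$, the last factor is the mapping degree of $\theta\mapsto b(\theta)$. It equals $\sgn a_0$ if $|a_0|>|b_0|$, and zero if $|a_0|<|b_0|$. In both cases this is $w(A)$.

For $a_0>|b_0|$ this is the short calculation of \cite[Sect.~4.4]{fwz}, whose authors note that they could not extend it to higher $p,q$. Once the last integral is recognized as a signed count of the zeros of $b$, it does extend.

\section{The general case}\label{sect:general}

\subsection{Integration over $\Q_+$}

Let $f$ be an invariant Schwartz function on $\E$. Define a Schwartz function on $\Q_+$ by
\[
 \psi_f(a)=\pi^{-\nu/2}\int_{\Q_+}J(Z)f(Z)\,\e^{-2\ii\Tr aZ}\,dZ .
\]
For any Schwartz function $\phi$ on $\Q$, the product $f^\sharp\widehat\phi$ is integrable. By Lemma~\ref{lem:param}, and Fubini's theorem at fixed $Y$,
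\begin{align}
 \langle\widehat{f^\sharp},\phi\rangle
 &=\int_\fp\Big(\int_{\Q_+}J(Z)f(Z)\,\widehat\phi(\e^YZ\e^{-Y})\,dZ\Big)j(Y)\,dY\notag\\
 &=\int_\fp\Big(\int_\Q\phi(A)\,\psi_f(a(Y))\,dA\Big)j(Y)\,dY .\label{eq:iter}
\end{align}
The signs are essential here. They replace the Jacobian $|J|$ by the polynomial $J$, and this is why $\psi_f$ decreases rapidly.

Suppose that $\phi$ has compact support in $\Q^{\rm st}$. By \eqref{eq:ab} and \eqref{eq:growth}, $\psi_f(a(Y))$ then decays faster than any exponential in $|Y|$, uniformly on the support. Since $j$ grows at most exponentially, the integrals in \eqref{eq:iter} can be interchanged. Thus on $\Q^{\rm st}$ the transform is the continuous function
\begin{equation}\label{eq:rep}
 \widehat{f^\sharp}(A)=\int_\fp\psi_f(a(Y))\,j(Y)\,dY .
\end{equation}

Let $f_0=\e^{-\Tr R^2}$. We complete the square in $\psi_{f_0}$, shift $Z$ to $Z-\ii a$, and use $|a|^2=\Tr A^2+|b|^2$. This gives
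\begin{equation}\label{eq:gauss}
 \widehat{f_0^\sharp}(A)=\pi^{-\nu/2}\,\e^{-\Tr A^2}\,I(1)\qquad(A\in\Q^{\rm st}),
\end{equation}
where, for $t>0$,
\[
 I(t)=\int_\fp\int_{\Q_+}J\big(Z-\ii t\,a(Y)\big)\,\e^{-|Z|^2-t^2|b(Y)|^2}\,dZ\,j(Y)\,dY .
\]

\subsection{Deformation of the integral}\label{sect:deform}

\begin{lem}\label{lem:degree}
For stable $A$ and all $t>0$, one has $I(t)=(-\ii)^m\pi^{\nu/2}w(A)$.
\end{lem}

\begin{proof}
On $\Q^\C=\Q\oplus\ii\Q$ consider the holomorphic $\nu$-form $\Omega=\e^{-\Tr W^2}dW$, where $dW$ extends $dR$. It is closed. Extend $\Phi$ complex-linearly in $Z$, and define $\Psi:(0,\infty)\times\fp\times\Q_+\to\Q^\C$ by
\begin{equation}\label{eq:Psi}
 \Psi(t,Y,Z)=\e^Y\big(Z+\ii t\,b(Y)\big)\e^{-Y}=\Phi\big(Y,Z-\ii t\,a(Y)\big)+\ii tA .
\end{equation}
The first expression shows that $\Tr\Psi^2=|Z|^2+t^2|b|^2$. The Jacobian formula of Lemma~\ref{lem:param} is polynomial in $Z$, so it holds for complex $Z$. At fixed $t$ the term $\ii tA$ is constant, and $dY\wedge d(Z-\ii ta(Y))=dY\wedge dZ$. The second expression therefore shows that $dW$ pulls back to $J(Z-\ii ta)\,j(Y)\,dY\wedge dZ$. Hence $I(t)$ is the integral of $\Psi^*\Omega$ over $\{t\}\times\fp\times\Q_+$.

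For $0<t_1\le t\le t_2$, all coefficients of $\Psi^*\Omega$ in linear coordinates are bounded by
\[
 C(1+|Z|)^M\,\e^{M|Y|}\,\e^{-|Z|^2-t_1^2|b(Y)|^2}
\]
for some $C$ and $M$. By \eqref{eq:ab} and \eqref{eq:growth}, this decreases rapidly in $(Y,Z)$. Apply Stokes' theorem to $[t_1,t_2]\times\{|Y|\le r,\ |Z|\le r\}$ and let $r\to\infty$. The result is $I(t_1)=I(t_2)$. It remains to let $t\to\infty$.

If $A\notin D$, then $|b|\ge\beta>0$ by Lemma~\ref{lem:stable}. Hence $|I(t)|\le Ct^m\e^{-(t^2-1)\beta^2}$ for $t\ge1$, and the limit is zero.

Let $A\in D$. Since $J$ and $dZ$ are $K$-invariant, the inner integral in $I(t)$ is a function on $G/K$, which is merely translated when $A$ is conjugated. So we may assume that $A\in\Q_+$ and $J(A)\ne0$. Substituting $Y/t$ for $Y$ gives
\[
 I(t)=\int_\fp\int_{\Q_+}J\big(Z/t-\ii a(Y/t)\big)\,\e^{-|Z|^2-t^2|b(Y/t)|^2}\,dZ\,j(Y/t)\,dY .
\]
For $t\ge1$, \eqref{eq:sinh} bounds the integrand by $C(1+|Z|)^m\e^{M|Y|}\e^{-|Z|^2-|L_AY|^2}$. By dominated convergence,
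\[
 \lim_{t\to\infty}I(t)=J(-\ii A)\,\pi^{(\nu-m)/2}\int_\fp\e^{-|L_AY|^2}dY
 =(-\ii)^m\pi^{\nu/2}\frac{J(A)}{|J(A)|}.\qedhere
\]
\end{proof}

Together with \eqref{eq:gauss}, this proves
\begin{equation}\label{eq:gauss2}
 \widehat{f_0^\sharp}=(-\ii)^m\,w\,\e^{-\Tr A^2}\qquad\text{on }\Q^{\rm st}.
\end{equation}
The left side is continuous on $\Q^{\rm st}$, so $w$ is locally constant there.

\subsection{Arbitrary invariant weights}\label{sect:weights}

Let $P$ be an invariant polynomial on $\E$. Its holomorphic extension to $\Q^\C$ is annihilated by $\fk\oplus\ii\fp$, hence by $\fg$. Consequently $(Pf_0)^\sharp=P\cdot f_0^\sharp$.

Let $\nabla$ be the gradient for the bilinear form $\Tr AR$. Both on $\Q$ and on $\E$, the Fourier transform turns multiplication by $P$ into the operator $P(\frac\ii2\nabla)$. On $\Q^\C$ we have
\[
 P(\tfrac\ii2\nabla)\,\e^{-\Tr A^2}=\widetilde P(A)\,\e^{-\Tr A^2}
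\]
with another invariant polynomial $\widetilde P$. Thus $\widehat{Pf_0}=\widetilde Pf_0$ on $\E$. Now apply $P(\frac\ii2\nabla)$ to \eqref{eq:gauss2}. Since $w$ is locally constant on $\Q^{\rm st}$, we get
\begin{equation}\label{eq:stableid}
 \widehat{f^\sharp}=(-\ii)^m(\widehat f\,)^\sharp\qquad\text{on }\Q^{\rm st}
\end{equation}
for $f=Pf_0$.

The Hermite expansion of a Schwartz function on $\E$ converges in the Schwartz topology, and its partial sums by total degree commute with orthogonal transformations. So the functions $Pf_0$ are dense among the invariant Schwartz functions. Since $\sup|f^\sharp|\le\sup|f|$, the identity \eqref{eq:stableid} extends to all of these.

This proves the first statement of Thm.~\ref{thm:2}(a). The second follows from \eqref{eq:cut} and Lemma~\ref{lem:cut}. For a Schwartz cutoff we take $T_\varepsilon=f_0^\sharp$. For the cutoff \eqref{eq:oldcut} we use \eqref{eq:factor} and take $T_\varepsilon=w\,\e^{-(1-\varepsilon)\Tr R^2}$. These functions are bounded by one, and by \eqref{eq:stableid}
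\begin{equation}\label{eq:Teps}
 \widehat T_\varepsilon=(-\ii)^m(1-\varepsilon)^{-\nu/2}\,w\,\e^{-\Tr A^2/(1-\varepsilon)}
\end{equation}
on $\Q^{\rm st}$. The third statement is part of Lemma~\ref{lem:param}.

\subsection{Absence of singular terms}\label{sect:singular}

So far the two sides of \eqref{eq:stableid} may differ by a distribution supported outside $\Q^{\rm st}$. To exclude this, we introduce
\[
 \delta(Y)=\Tr_\Q|\ad Y|-\Tr_\fg|\ad Y|\qquad(Y\in\fp),
\]
where $|\ad Y|$ is the absolute value of the symmetric operator $\ad Y$.

\begin{lem}\label{lem:global}
If $\delta(Y)>0$ for all $Y\ne0$, then \eqref{eq:stableid} holds on all of $\Q$.
\end{lem}

\begin{proof}
By \eqref{eq:ab}, $|\e^{-Y}A\e^Y|^2\le2|a|^2+|A|^2$. For Schwartz functions $\phi$ and $\psi_f$ it follows that
\[
 |\phi(A)\psi_f(a(Y))|\le C\,F(A,Y),\qquad
 F=(1+|A|)^{-2\nu}(1+|\e^{-Y}A\e^Y|)^{-2\nu}.
\]
Use an orthonormal basis of $\Q$ in which $\ad Y$ is diagonal, with eigenvalues $\mu_1,\dots,\mu_\nu$. Then
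\begin{align*}
 \int_\Q F\,dA&\le\prod_{k}\int_\R\frac{dx}{(1+|x|)^2(1+\e^{-\mu_k}|x|)^2}\\
 &\le\prod_k2\min(1,\e^{\mu_k})=2^\nu\,\e^{-\frac12\Tr_\Q|\ad Y|}.
\end{align*}
Since $\ad Y$ exchanges $\fk$ and $\fp$, we also have
\[
 j(Y)\le\e^{\Tr_\fp|\ad Y|}=\e^{\frac12\Tr_\fg|\ad Y|}.
\]
The function $\delta$ is continuous and homogeneous of degree one, so $\delta(Y)\ge c|Y|$ with $c>0$. Hence
\begin{equation}\label{eq:abs}
 \int_\fp\int_\Q F\,dA\,j(Y)\,dY\le2^\nu\int_\fp\e^{-\delta(Y)/2}\,dY<\infty .
\end{equation}
Fubini's theorem now applies to \eqref{eq:iter} for every $\phi$. Thus $\widehat{f^\sharp}$ is a locally integrable function on all of $\Q$.

It remains to see that $\Q\setminus\Q^{\rm st}$ has measure zero. If $A$ is not stable, there is a sequence $g_kK\to\infty$ along which $|g_k^{-1}Ag_k|$ is bounded. Then $F(A,\cdot)$ has a positive lower bound on the unit balls of $G/K$ around these points. The balls have equal volume and infinitely many of them are disjoint, so $\int F(A,Y)j(Y)dY=\infty$. By \eqref{eq:abs}, this happens only for $A$ in a null set.
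\end{proof}

In the orthogonal case, $\fg$ and $\Q$ are the exterior square and the symmetric square of $\R^n$. If $Y$ has eigenvalues $y_1,\dots,y_n$, then
\[
 \delta(Y)=\sum_{i\le j}|y_i+y_j|-\sum_{i<j}|y_i+y_j|=2\sum_i|y_i| .
\]
So Lemma~\ref{lem:global} applies, and Thm.~\ref{thm:1} is proved.

\section{Proof of the corollaries}\label{sect:cor}

In this section $\fl=\mathfrak{gl}_n(\R)$.

\subsection{Pointwise limits}

If $R\in\Q$ has simple real spectrum, its eigenvectors are mutually $s$-orthogonal. They are therefore not null, and $R\in D$. The matrices with a non-real eigenvalue form an open set on which $w=0$. Hence $w$ is locally constant on the matrices with simple spectrum.

Fix $A\in\Q$. If $B$ has simple spectrum, the discriminant of $A+tB$ is a non-zero polynomial in $t$. So $w(A+tB)$ is constant for small $t>0$, and we may define
\begin{equation}\label{eq:wbar}
 \bar w(A)=\int_\Q\rho(B)\lim_{t\to0+}w(A+tB)\,dB .
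\end{equation}
Here $\rho$ is associated with $\chi$ as in \eqref{eq:cut}; for the cutoff \eqref{eq:oldcut} we take $\chi=\e^{-|R|^2}$. Clearly $\bar w=w$ wherever $w$ is locally constant.

By Thm.~\ref{thm:1}, the transform of $f_0^\sharp$ is a bounded function, and \eqref{eq:cut} becomes
\[
 (-\ii)^{pq}\int_\Q\rho(B)\,w(A+\varepsilon B)\,\e^{-\Tr(A+\varepsilon B)^2}\,dB .
\]
By dominated convergence this tends to $(-\ii)^{pq}\bar w(A)\e^{-\Tr A^2}$. The cutoff \eqref{eq:oldcut} is treated in the same way, using \eqref{eq:factor} and \eqref{eq:Teps}; the latter now holds on all of $\Q$. Since $dR=2^{n(n-1)/4}|dR|$, Cor.~\ref{cor:1} follows.

\subsection{Orbital integrals}

Let $\mathcal C=\{\lambda_1>\dots>\lambda_n\}$ and $\Delta(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j)$. The map $(g,\lambda)\mapsto g\lambda^\sigma g^{-1}$ from $\OO_{p,q}\times\mathcal C$ to $D_\sigma$ is $2^n$-to-one onto a set of full measure, and its Jacobian is $\Delta(\lambda)$. The same is true of the map $(k,\lambda)\mapsto k\lambda k^{-1}$ from $\OO_n\times\mathcal C$ to the symmetric matrices. Define
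\[
 \langle\mu_\lambda,\phi\rangle=\sum_\sigma\sgn(\sigma)\int_{\OO_{p,q}}\phi(g\lambda^\sigma g^{-1})\,dg .
\]
By \eqref{eq:growth}, $\mu_\lambda$ is a tempered distribution that depends continuously on $\lambda\in\mathcal C$. Let $h_\lambda(A)$ be the right side of Cor.~\ref{cor:2} for $A\in D$, and zero otherwise.

Any $f\in C_c^\infty(\mathcal C)$ extends to an invariant Schwartz function. Pairing \eqref{eq:main} with a Schwartz function $\phi$ gives
\[
 \int_{\mathcal C}f(\lambda)\Delta(\lambda)\,\langle\widehat\mu_\lambda,\phi\rangle\,d\lambda
 =\pi^{-\nu/2}\int_{\mathcal C}f(\lambda)\Delta(\lambda)\,\langle h_\lambda,\phi\rangle\,d\lambda .
\]
Both pairings are continuous in $\lambda$, and $f$ is arbitrary. Hence $\widehat\mu_\lambda=\pi^{-\nu/2}h_\lambda$ for every $\lambda\in\mathcal C$. Cor.~\ref{cor:2} now follows from Lemma~\ref{lem:cut}. For the cutoff \eqref{eq:oldcut}, note that the factor $\e^{\varepsilon\Tr R^2}$ in \eqref{eq:factor} is constant on the support of $\mu_\lambda$ and tends to one.

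\subsection{Uniqueness of the signs}

Put $v=\sum c_\sigma1_{D_\sigma}$. Shrink the open set of Cor.~\ref{cor:3} so that it lies in one $D_\tau$, and subtract a multiple of $w$ from $v$. By Thm.~\ref{thm:1}, we may then assume that the transform of $v\,\e^{-\Tr R^2}$ vanishes on an open set $V$. We must show that $v=0$. By invariance, we may assume that $V$ contains a diagonal matrix $A_0$.

Let $\lambda_1(R)\ge\dots\ge\lambda_n(R)$ be the eigenvalues of $R\in D$. Applying the operators $P(\frac\ii2\nabla)$ and using density as in Sect.~\ref{sect:weights}, we obtain
\begin{equation}\label{eq:zero}
 \int_Dv(R)\,f(\lambda(R))\,\widehat\phi(R)\,dR=0\qquad(\phi\in C_c^\infty(V))
\end{equation}
for all invariant Schwartz functions $f$. By dominated convergence, \eqref{eq:zero} holds for all bounded continuous functions $f$ of the ordered eigenvalues.

Fix $\sigma$ and a diagonal matrix $R_0\in D_\sigma$ with distinct entries. Let $x_k$ be the entry of $A_0$ in the position where $R_0$ has the entry $\lambda_k(R_0)$. For fixed $R$ and $t\to\infty$, we have $tR_0+R\in D_\sigma$, and first-order perturbation theory gives
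\[
 \sum\nolimits_kx_k\lambda_k(tR_0+R)=t\Tr A_0R_0+\Tr A_0R+o(1).
\]
In \eqref{eq:zero} take $f=\exp(2\ii\sum_kx_k\lambda_k)$, and replace $\phi(A)$ by $\phi(A)\e^{2\ii t\Tr AR_0}$. This replaces $\widehat\phi(R)$ by $\widehat\phi(R-tR_0)$. Shift $R$ by $tR_0$, divide by $\e^{2\ii t\Tr A_0R_0}$, and let $t\to\infty$. Dominated convergence yields
\[
 0=c_\sigma\int_\Q\e^{2\ii\Tr A_0R}\,\widehat\phi(R)\,dR=\pi^{\nu/2}c_\sigma\,\phi(A_0).
\]
Thus $c_\sigma=0$, which proves Cor.~\ref{cor:3}.

\section{The role of the multiplicities}\label{sect:mult}

We return to the general setting and prove Thm.~\ref{thm:2}(b).

\subsection{Multiplicity one}

Assume that $m_\alpha=1$ for all non-compact roots. By Lemma~\ref{lem:global}, it suffices to show that $\delta(Y)>0$ for $Y\ne0$.

The reductive algebra $\fl$ is the sum of its centre and its simple ideals. The function $\delta$ is additive over this sum, and ideals that commute with $s$ do not contribute. Only the adjoint action of $s$ will matter, so we may suppose that $\fl$ is simple and replace $s$ by its component in $\fl$. The non-compact root spaces generate an ideal, hence all of $\fl$. The centralizer of $\fh$ in $\fk$ acts on each of these lines by a skew operator, hence trivially. So this centralizer is zero, and $\fl$ is split.

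Choose a maximal abelian subspace $\fa\subset\fp$ that contains $Y$, and a maximal abelian subspace $\fh'$ of the centralizer of $\fa$ in $\Q_+$. Then $\fa\oplus\fh'$ is maximal abelian in the Hermitian part $\fp\oplus\Q_+$ of $\fl$. As $\fl$ is split, it is a Cartan subalgebra. Let $\fl'$ be the centralizer of $\fh'$ in $\fl$. For generic $H\in\fh'$, the operator $\ad H$ has kernel $\fl'$, commutes with $\ad Y$, and exchanges $\fg$ and $\Q$. The contributions to $\delta(Y)$ from the orthogonal complement of $\fl'$ therefore cancel.

Since $s\in\fl'$ and $\ad s$ is injective on $\fa$, the centre of $\fl'$ is $\fh'$. So $[\fl',\fl']$ is split semisimple with Cartan subalgebra $\fa$. On each of its simple factors, conjugation by $s$ is an involution that equals $-1$ on a Cartan subalgebra, that is, a Chevalley involution. Its fixed algebra has a non-trivial centre, which contains the component of $s$. By the classification of split forms, this happens only for $\mathfrak{sp}_{2k}(\R)$, $k\ge1$.

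Up to conjugacy, $\mathfrak{sp}_{2k}(\R)$ has just one non-trivial grading with degrees $0,\pm2$. For this grading the component of $\fg$ is $\mathfrak{gl}_k(\R)$, and the component of $\Q$ is $S^2\R^k\oplus(S^2\R^k)^*$. If the component of $Y$ in $\mathfrak{gl}_k(\R)$ has eigenvalues $y_1,\dots,y_k$, its contribution to $\delta(Y)$ is
\begin{align*}
 2\sum_{i\le j}|y_i+y_j|-2\sum_{i<j}|y_i-y_j|
 &=2\sum_i|y_i|+\sum_{i,j}\big(|y_i+y_j|-|y_i-y_j|\big)\\
 &=2\sum_i|y_i|+2\int_0^\infty\Big(\sum_{i:\,|y_i|>t}\sgn y_i\Big)^2dt .
\end{align*}
This is positive unless all $y_i$ vanish. Hence $\delta(Y)>0$ for $Y\ne0$.

\subsection{Higher multiplicity}

Suppose that \eqref{eq:gauss2} holds on all of $\Q$. We first show that $\Box w=0$, where $\Box=\Delta_{\Q_+}-\Delta_{\Q_-}$. (This link between Fourier self-duality and the wave equation is familiar from Vign\'eras' work on indefinite theta series \cite{vig}.) Since $w$ is invariant under positive dilations, the transform of $w\,\e^{-t\Tr R^2}$ is $(-\ii)^mt^{-\nu/2}w\,\e^{-\Tr A^2/t}$ for all $t>0$. Differentiation at $t=1$ gives
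\[
 \tfrac14\Box\big(w\,\e^{-\Tr A^2}\big)=\big(\Tr A^2-\tfrac\nu2\big)\,w\,\e^{-\Tr A^2}.
\]
Expand the left side and use that the Euler vector field annihilates $w$. What remains is $\Box w=0$.

Let $\alpha(s)=2$. The only roots proportional to $\alpha$ are $\pm\alpha$, so we can choose $Z_0\in\fh$ at which these roots vanish and no others do. The centralizer $\Q_0$ of $Z_0$ in $\Q$ consists of the elements
\[
 R_0=H'+xH_\alpha+V,\qquad H'\in\ker\alpha,\quad x\in\R,\quad V=E-E^\dagger,\quad E\in\fl_\alpha .
\]
Here $H_\alpha\in\fh$ is the unit normal of $\ker\alpha$ with $\alpha(H_\alpha)>0$.

For $E\ne0$, the elements $H_\alpha,E,E^\dagger$ span a copy of $\mathfrak{sl}_2(\R)$ that commutes with $\ker\alpha$. The group $\exp\R(E+E^\dagger)$ acts on the plane spanned by $H_\alpha$ and $V$ by boosts, which preserve $u=x^2-|V|^2$. If $u>0$, then $Z_0+R_0$ is conjugate to $Z_0+H'+(\sgn x)\sqrt u\,H_\alpha\in\fh$. If $u<0$, it is conjugate to the sum of $Z_0+H'$ and a non-zero anti-Hermitian matrix commuting with it. It then has a non-real eigenvalue and lies outside $D$. By \eqref{eq:Jroots}, for small $R_0$ with $u\ne0$,
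\[
 w(Z_0+R_0)=w_0(R_0):=\pm(\sgn x)^{m_\alpha}\,1_{u>0},
\]
where the sign $\pm$ depends only on $Z_0$.

The decomposition $\Q=\Q_0\oplus[\fg,Z_0]$ is orthogonal for the trace form. Let $R_0$ denote the component of $R$ in $\Q_0$. By the implicit function theorem, $Z_0+tR$ is $G$-conjugate to $Z_0+tR_0+O(t^2)$, with remainder in $\Q_0$. Hence $w(Z_0+tR)\to w_0(R_0)$ as $t\to0+$, boundedly and for almost every $R$. Passing to the limit in $\Box w=0$ gives $(\partial_x^2-\Delta_V)w_0=0$.

On the half space $x>0$ we have $du\ne0$, and
\[
 (\partial_x^2-\Delta_V)\,1_{u>0}=4u\,\delta_0'(u)+2(m_\alpha+1)\,\delta_0(u)=2(m_\alpha-1)\,\delta_0(u),
\]
where $\delta_0$ is the Dirac distribution. Therefore $m_\alpha=1$. This completes the proof of Thm.~\ref{thm:2}.

\end{document}
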